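\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Mp}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Quadratic BSDEs with measurable generators:\\ necessary and sufficient conditions for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar backward stochastic differential equations (BSDEs) whose generator is dominated by $a+b|y|+c|z|+f(|y|)|z|^2$. Bahlali, Eddahbi and Ouknine solved them for $\LL^2$ terminal data when the generator is continuous and $f$ is integrable and locally bounded. We first prove existence between a subsolution and a supersolution when $f$ is only locally integrable and the generator is only measurable in $(t,y)$ away from $z=0$, with nonrandom singularities. We then find exactly the functions $f$ for which every $\LL^p$ terminal datum has a solution in $\Sp^p\times\Mp^p$: one must have $\int_x^yf\le\kappa\log(y/x)+C$ for $1\le x\le y$, with some $\kappa<(\min(p,2)-1)/2$. Finally, for arbitrary $f$, we characterize by explicit moments the terminal laws which are solvable for all $a,b,c$. For fixed $a,b,c$ we give the exact moment condition when $\int_x^{2x}f$ is bounded, and we show that no exact moment condition exists in general.
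\end{abstract}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$, with first coordinate $W^1$ and augmented natural filtration $(\F_t)_{0\le t\le T}$. A \emph{generator} is a real function $H(t,\omega,y,z)$, measurable for the product of the progressive $\sigma$-field and the Borel $\sigma$-field of $\R\times\R^d$. Given an $\F_T$-measurable real variable $\xi$, we study the equation
\begin{equation}
Y_t=\xi+\int_t^TH(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T. \tag{$eq(\xi,H)$}
\end{equation}
We use the following notation.

\smallskip
\noindent $\Sp^p$ := the continuous adapted processes $Y$ with $\E\sup_t|Y_t|^p<\infty$.\\
$\Mp^p$ := the progressive processes $Z$ with $\E(\int_0^T|Z_t|^2dt)^{p/2}<\infty$.\\
$\mathcal W^2_{1,loc}$ := the $\mathcal C^1$ functions whose derivative is locally absolutely continuous.

\smallskip
\noindent We write $\E_t=\E[\,\cdot\,|\F_t]$, $|E|$ for Lebesgue measure, and $\sgn=\one_{(0,\infty)}-\one_{(-\infty,0]}$. We agree that $\infty\cdot0=0$. The constant $C$ may change from line to line.

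\begin{definition}
A solution of $eq(\xi,H)$ is a progressive pair $(Y,Z)$ satisfying the equation, with $Y$ continuous and $\int_0^T(|Z_t|^2+|H(t,Y_t,Z_t)|)\,dt<\infty$ a.s.
\end{definition}

Quadratic BSDEs (QBSDEs) were solved for bounded $\xi$ in \cite{Kob}, and under exponential moments in \cite{BH,BE}. Bahlali, Eddahbi and Ouknine \cite{BEO} showed that square integrability can be enough. Their main existence theorem gives a solution in $\Sp^2\times\Mp^2$ when $\xi\in\LL^2$, $H$ is continuous in $(y,z)$, and
\begin{equation}\label{g}
|H(t,y,z)|\le g(y,z):=a+b|y|+c|z|+f(|y|)|z|^2,
\end{equation}
where $f\ge0$ is integrable and locally bounded. They left open the removal of the integrability of $f$.

Yang \cite{Yang} extended their theorem, for the same $f$, to $\LL^p$ data and one-sided growth. Bahlali \cite{Bah} stated a general domination principle and gave sufficient conditions on $\xi$ for locally bounded, in particular increasing, $f$. Fan, Hu and Tang \cite{FHT} gave a general existence theorem based on test functions. These results require a continuous generator and a locally bounded quadratic coefficient. Rougher coefficients have been treated for explicit generators such as $f(y)|z|^2$ \cite{BEO,Bah,ZZF}, and for generators of type $|z|^2/y$ on $\{y>0\}$ \cite{BT,WJ}. Certain discontinuities in $y$ are handled by comparison in \cite{HK}. For $f=0$, the critical integrability of $\xi$ was found in \cite{HT,FH}.

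We answer three questions left by these works.

\smallskip
1) Can the continuity of $H$ in $y$ and the local boundedness of $f$ be removed?

2) For exactly which $f$ does the conclusion of \cite{BEO}, or its $\LL^p$ version, hold?

3) For an arbitrary $f$, what integrability of $\xi$ is needed?

\smallskip
Unless otherwise stated, $f:[0,\infty)\to[0,\infty]$ is Borel and locally integrable. Put
\[
u(y):=\int_0^y\exp\Big(2\int_0^xf\Big)dx,\qquad
\lambda(y):=\frac{yu'(y)}{u(y)},\qquad \Lambda(y):=\max_{[0,y]}\lambda,
\]
with $\lambda(0)=1$. The function $u$ is convex, $u'\ge1$, and $\lambda\ge1$ is continuous. We also put
\[
\kappa(f):=\inf\Big\{\kappa\ge0:\ \sup_{1\le x\le y}\Big(\int_x^yf-\kappa\log\frac yx\Big)<\infty\Big\}\in[0,\infty].
\]
Thus $2\kappa(f)$ is the upper Matuszewska index of $u'$. Every integrable $f$ has $\kappa(f)=0$, and $f(y)=k/(1+y)$ has $\kappa(f)=k$.

Here is a simple example. Let
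\[
H(t,\omega,y,z)=H_0(t,\omega,y,z)+h_1(t,y)\cdot z+h_2(t,y)|z|^2,
\]
where $H_0$ is continuous in $(y,z)$ with linear growth, $h_1$ is bounded and Borel, and $h_2$ is Borel with $|h_2(t,y)|\le k/|y|$ for $|y|\ge1$ and $|h_2(t,y)|\le|y|^{-1/2}$ for $0<|y|<1$. We shall see that $eq(\xi,H)$ has a solution in $\Sp^2\times\Mp^2$ for every $\xi\in\LL^2$ if $k<1/2$. This fails for some such $H$ if $k=1/2$.

In the first part we answer question 1. Theorem \ref{dom} gives minimal and maximal solutions between a subsolution and a supersolution, for a class of \emph{admissible} generators. Under \eqref{g}, this class contains the continuous generators. It also contains the nonrandom ones which are Borel in $(t,y)$, continuous in $z$ and regular at $z=0$. Counterexamples show that one cannot drop the local integrability of $f$, the regularity at $z=0$, or the nonrandomness of the singularities. We use reflected equations as in \cite{BEO,Bah}. We combine them with the parabolic Krylov estimate and with a double monotone limit, a device we borrow from the work of Gy\"ongy and Pardoux on stochastic PDEs \cite{GP}.

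In the second part we answer question 2 (Theorem \ref{Lp}). For $1<p<\infty$, all the equations with $\LL^p$ data are solvable with $Y\in\Sp^p$ if and only if $\kappa(f)<(p-1)/2$. They are all solvable in $\Sp^p\times\Mp^p$ if and only if
\[
\kappa(f)<\frac{\min(p,2)-1}{2}.
\]
So the theorem of \cite{BEO} holds exactly when $\kappa(f)<1/2$, and for $p>2$ the thresholds for $Y$ and for $Z$ differ.

In the third part we answer question 3 (Theorem \ref{law} and Corollary \ref{lawcor}). The law of $|\xi|$ guarantees a solution for all $a,b,c$ if and only if
\begin{equation}\label{allK}
\E\Big[u(|\xi|)\exp\Big(K\Lambda(K|\xi|)+K\sqrt{\log(1+u(|\xi|))}\Big)\Big]<\infty\qquad\text{for every }K>0.
\end{equation}
If $\kappa(f)<\infty$, the exact condition for fixed $a,b,c$ is $\E\Psi_c(u(|\xi|))<\infty$, where
\[
\Psi_c(x):=x\exp\big(c\sqrt{2T\log(1+x)}\big)
\]
is the function of \cite{HT,FH}. For general $f$ and fixed $a,b,c$, our necessary and sufficient conditions differ in their constants. Proposition \ref{nomoment} shows that no moment condition can close this gap. We do not study uniqueness, and we keep the continuity in $z$.

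Section 2 contains the estimates and Section 3 the existence theorem for measurable generators. Section 4 deals with $\LL^p$ data, and Section 5 with arbitrary $f$.

\section{Krylov's estimates and monotone limits}

Let $Y$ be a continuous semimartingale with martingale part $\int Z\,dW$ and local times $\mathsf L^y_t(Y)$. We use the following facts from \cite[Ch.~VI]{RY}. The map $y\mapsto\mathsf L^y_T(Y)$ is a.s.\ bounded with compact support, and
\[
\int_0^T\psi(Y_t)|Z_t|^2dt=\int_\R\psi(y)\mathsf L^y_T(Y)\,dy.
\]
Hence this integral is finite for every locally integrable $\psi$. Moreover It\^o's formula holds for functions in $\mathcal W^2_{1,loc}$; this is the It\^o--Krylov formula of \cite{BEO}.

We also use Krylov's parabolic estimate in dimension one (\cite[Lemma 5.1]{Kr}; see \cite[Lemma 4.1]{Kr2} for a simpler proof). If $dY=-h\,dt+Z\,dW$, $\tau\le T$ is a stopping time and $\psi\ge0$ is Borel, then, with a universal constant $N$,
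\begin{equation}\label{par}
\E\int_0^\tau\psi(t,Y_t)|Z_t|\,dt\le N\Big[\Big(\E\int_0^\tau|h|\,dt\Big)^2+\E\int_0^\tau|Z|^2dt\Big]^{1/4}\|\psi\|_{\LL^2([0,T]\times\R)}.
\end{equation}

In this section we fix $m>0$, a stopping time $\tau\le T$, a progressive $\eta\ge0$ with $\int_0^\tau\eta\,dt\le m$, and a locally integrable $\varphi:\R\to[0,\infty]$. We consider processes such that, on $[0,\tau]$,
\begin{equation}\label{struct}
dY=-h\,dt+Z\,dW,\qquad |Y|\le m,\qquad |h|\le\eta+\varphi(Y)|Z|^2.
\end{equation}

\begin{lemma}\label{kry}
There is $C=C(m,\varphi)$ such that, under \eqref{struct},

(i) $\E\int_0^\tau\psi(Y)|Z|^2dt\le C\|\psi\|_{\LL^1([-m,m])}$ for every Borel $\psi\ge0$;

(ii) $\E\big(\int_0^\tau(|Z|^2+|h|)\,dt\big)^2\le C$;

(iii) $\E\int_0^\tau\one_E(t,Y_t)|Z_t|\,dt\le C\,|E\cap([0,T]\times[-m,m])|^{1/2}$ for every Borel set $E$.
\end{lemma}

\begin{proof}
We may assume $\psi$ integrable. Define $w$ on $[-m,m]$ by $w'(y)=2\int_{-m}^y\psi(x)\exp(2\int_x^y\varphi)\,dx$. Then $\frac12w''=\psi+\varphi w'$, so the drift of $w(Y)$ is at least $\psi(Y)|Z|^2-w'(Y)\eta$. After localization we get, for every stopping time $\sigma\le\tau$,
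\[
\E_\sigma\int_\sigma^\tau\psi(Y)|Z|^2dt\le3m\|w'\|_\infty\le C\|\psi\|_{\LL^1([-m,m])}.
\]
This gives (i). Take $\psi=1+\varphi$ and $A_t=\int_0^t\psi(Y)|Z|^2ds$. Then $\E A_\tau^2=2\E\int_0^\tau\E_t[A_\tau-A_t]\,dA_t\le C$, which gives (ii). Assertion (iii) follows from (ii) and \eqref{par}.
\end{proof}

Let $u_\pm(y)=\int_0^y\exp(\pm2\int_0^x\varphi)\,dx$, and let $M$ bound $u_+'$ and $u_-'$ on $[-m,m]$. For a process $Y$ put
\[
X^\pm_t=u_\pm(Y_{t\wedge\tau})\pm M\int_0^{t\wedge\tau}\eta\,ds.
\]
Let $\mathcal Q$ be the set of continuous adapted processes on $[0,\tau]$, bounded by $m$, for which $X^+$ is a submartingale and $X^-$ is a supermartingale. By It\^o's formula, \eqref{struct} implies $Y\in\mathcal Q$. The next lemma adapts an idea of Barrieu and El Karoui \cite{BE}.

\begin{lemma}\label{mono}
A monotone sequence in $\mathcal Q$ converges a.s.\ uniformly on $[0,\tau]$, and its limit is in $\mathcal Q$.
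\end{lemma}

\begin{proof}
Let $Y$ be the pointwise limit. By bounded convergence, the associated $X^+$ is a submartingale and $X^-$ is a supermartingale. One of $X^-$ and $-X^+$ is an increasing limit of continuous supermartingales, hence is c\`adl\`ag \cite[Theorem VI.18]{DM}. So $Y$ is c\`adl\`ag. Brownian martingales are continuous, so the Doob--Meyer decomposition shows that $X^+$ has no negative jump and $X^-$ has no positive jump. Since $u_\pm$ are strictly increasing, $Y$ is continuous. Dini's theorem ends the proof.
\end{proof}

\section{QBSDEs with measurable generators}

We call $H$ \emph{admissible} if, for some locally integrable Borel function $\varphi_0:\R\to[0,\infty]$, the following assumptions hold for all $(t,\omega)$.

\medskip\noindent\textbf{(H1)} For each integer $R$ there is a progressive $\eta^R\ge0$ with $\int_0^T\eta^R_t\,dt<\infty$ a.s., such that
\[
|H(t,y,z)|\le\eta^R_t+\varphi_0(y)|z|^2\qquad\text{for }|y|\le R.
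\]

\noindent\textbf{(H2)} For each $\varepsilon>0$ there is a nonrandom open subset $O$ of $[0,T]\times\R$, with $|O|\le\varepsilon$, such that the restriction of $H(t,\omega,\cdot,\cdot)$ to $\{(y,z):(t,y)\notin O\}$ is continuous.

\medskip\noindent\textbf{(H3)} The map $y\mapsto H(t,y,0)$ is continuous, and there is a generator $\Gamma\ge0$, continuous in $(y,z)$ and null at $z=0$, such that
\[
|H(t,y,z)-H(t,y,0)|\le\Gamma(t,y,z)+\varphi_0(y)|z|^2.
\]

\begin{remark}\rm
(i) A generator which is continuous in $(y,z)$ satisfies (H2) and (H3). Even then (H1) goes beyond quadratic growth: it allows $H=|z|^4\wedge(|y|^{-1/2}|z|^2)$, which equals $|z|^4$ at $y=0$.

(ii) A nonrandom Borel generator which is continuous in $z$ satisfies (H2). Indeed, Lusin's theorem applies to the map $(t,y)\mapsto H(t,y,\cdot)$, with values in the Polish space $\mathcal C(\R^d)$.

(iii) Sums of admissible generators are admissible. This covers the example of the introduction.
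\end{remark}

A \emph{subsolution} is a continuous semimartingale $L$ with
\[
dL=-H(t,L,Z^L)\,dt+Z^LdW+dA,
\]
where $A$ is continuous, adapted and nondecreasing. A \emph{supersolution} is defined in the same way with $-dA$.

\begin{theorem}\label{dom}
Let $H$ be admissible. Let $L$ be a subsolution and $U$ a supersolution, with $L\le U$ and $L_T\le\xi\le U_T$. Then $eq(\xi,H)$ has a solution with $L\le Y\le U$. Among such solutions there are a minimal one and a maximal one.
\end{theorem}

We fix some notation for the proof. By the Vitali--Carath\'eodory theorem there is a lower semicontinuous, locally integrable $\varphi\ge\varphi_0+1$. Put $\eta_t=\eta_t^{R_t}$, where $R_t$ is the least integer larger than $\sup_{s\le t}(|L_s|+|U_s|)$. For $m>|L_0|+|U_0|$, let
\[
\tau_m=\inf\Big\{t:\ |L_t|+|U_t|+\int_0^t\eta\,ds\ge m\Big\}\wedge T.
\]
Almost surely, $\tau_m=T$ for all large $m$.

\subsection{A stability result}

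\begin{proposition}\label{stab}
Let $dY^n=-h^ndt+Z^ndW$, with $L\le Y^n\le U$ and $Y^n_T=\xi$. Let $E_n\subset[0,T]\times\R$ be Borel sets with $|E_n\cap K|\to0$ for every compact $K$. Assume that, $dt\otimes d\PP$-a.e.,

(a) $|h^n|\le\eta+\varphi(Y^n)|Z^n|^2$;

(b) $|h^n-H(t,Y^n,0)|\le\Gamma(t,Y^n,Z^n)+\varphi(Y^n)|Z^n|^2$;

(c) $h^n=H(t,Y^n,Z^n)$ when $(t,Y^n_t)\notin E_n$.

\noindent If $Y^n\to Y$ uniformly in probability, then $(Y,Z)$ solves $eq(\xi,H)$ for some $Z$.
\end{proposition}

\begin{proof}
Fix $m$, and put $\tau=\tau_m$ and $\nu=\one_{\{t\le\tau\}}dt\otimes d\PP$. As in \cite{BP}, It\^o's formula gives
\[
\E\int_0^\tau|Z^n-Z^k|^2dt\le\E|Y^n_\tau-Y^k_\tau|^2+2\E\Big[\sup_{t\le\tau}|Y^n_t-Y^k_t|\int_0^\tau|h^n-h^k|\,dt\Big].
\]
The right side tends to $0$, by Lemma \ref{kry}(ii) and bounded convergence. So $Z^n$ converges in $\LL^2(\nu)$ to some $Z$. Passing to a subsequence, we may assume that $(Y^n,Z^n)\to(Y,Z)$ $\nu$-a.e.

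For $k>0$ we have
\[
\varphi(Y^n)|Z^n|^2\le k|Z^n|^2+(\varphi-k)^+(Y^n)|Z^n|^2.
\]
By Lemma \ref{kry}(i), the last term tends to $0$ in $\LL^1(\nu)$ as $k\to\infty$, uniformly in $n$. Hence $\varphi(Y^n)|Z^n|^2$ is uniformly $\nu$-integrable, and it tends to $0$ in measure on $\{Z=0\}$. By (a), the sequence $(h^n)$ is uniformly integrable. By (b) and (H3), $h^n\to H(t,Y,0)$ in measure on $\{Z=0\}$.

Now fix $\delta,\varepsilon>0$ and take $O$ from (H2). Lemma \ref{kry}(iii) gives
\[
\limsup_n\nu\{|Z^n|>\delta,\ (t,Y^n)\in O\cup E_n\}\le C\delta^{-1}\varepsilon^{1/2}.
\]
As $O$ is open, Fatou's lemma gives the same bound for $\nu\{|Z|>\delta,\ (t,Y)\in O\}$. Let $S_n$ be the set where $|Z|>\delta$, $(t,Y)\notin O$ and $(t,Y^n)\notin O\cup E_n$. Then
\[
\limsup_n\nu(\{|Z|>\delta\}\setminus S_n)\le2C\delta^{-1}\varepsilon^{1/2},
\]
while $\one_{S_n}|h^n-H(t,Y,Z)|\to0$ a.e., by (c) and (H2). Letting $\varepsilon\to0$ and then $\delta\to0$, we see that $h^n\to H(t,Y,Z)$ in measure on $\{Z\ne0\}$.

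By uniform integrability, $h^n\to H(t,Y,Z)$ in $\LL^1(\nu)$. So $dY=-H(t,Y,Z)\,dt+Z\,dW$ on $[0,\tau_m]$. The limits $Z$ are consistent in $m$, $\tau_m=T$ for large $m$, and $Y_T=\xi$. The proposition follows.
\end{proof}

\subsection{Existence between a subsolution and a supersolution}

We need the following result.

\begin{theorem}[Essaky and Hassani \cite{EH}]\label{EH}
Let $L\le U$ be continuous semimartingales and $L_T\le\xi\le U_T$. Let $G$ be a generator, continuous in $(y,z)$, such that $|G(t,y,z)|\le\eta_t+C_t|z|^2$ for $L_t\le y\le U_t$, where $\int_0^T\eta\,dt<\infty$ a.s.\ and $(C_t)$ is continuous and adapted. Then the reflected equation
\[
dY=-G(t,Y,Z)\,dt-dK^++dK^-+Z\,dW,\qquad Y_T=\xi,\qquad L\le Y\le U,
\]
has a maximal solution. Here $K^\pm$ are continuous, adapted and nondecreasing, $dK^+\perp dK^-$, and $dK^+$, $dK^-$ are carried by $\{Y=L\}$, $\{Y=U\}$ respectively.
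\end{theorem}

We call this problem $\mathcal R(G,L,U)$. We shall also use a consequence of Tanaka's formula. If $D\ge0$ and $dD=dV+\zeta\,dW$, with $V$ continuous and of finite variation, then $\one_{\{D=0\}}dD=\frac12d\mathsf L^0(D)$. Therefore
\begin{equation}\label{touch}
\zeta=0\ \text{ a.e.\ on }\{D=0\},\qquad\one_{\{D=0\}}dV\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{dom}]
\emph{Step 1. Continuous approximations.} Let $O_j$ be given by (H2) with $\varepsilon=2^{-j}$. For $t$ outside a null set $N_j$, the $t$-section of $O_j$ has finite measure, so its components are bounded intervals. For such $t$, let $H_j=H$ off this section, and define $H_j$ by linear interpolation in $y$ across each component. For $t\in N_j$ let $H_j=0$. Then $H_j$ is a generator, continuous in $(y,z)$.

Take continuous functions $0\le\varphi_j\uparrow\varphi$. With $\pi_r(x)=\max(-r,\min(x,r))$, put
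\[
G_j=\pi_{\eta_t+\varphi_j(y)|z|^2}\Big(H(t,y,0)+\pi_{\Gamma+\varphi_j(y)|z|^2}\big(H_j-H(t,y,0)\big)\Big),\qquad G_{n,k}=\min_{n\le j\le k}G_j.
\]
These generators are continuous in $(y,z)$. Let $E_n$ be the union over $j\ge n$ of the sets $O_j$, $N_j\times\R$ and $[0,T]\times\{\varphi_j<\varphi_0\}$. Then $|E_n\cap K|\to0$ for every compact $K$. For $L_t\le y\le U_t$ we have $|H(t,y,0)|\le\eta_t$, and hence
\begin{equation}\label{Gnk}
|G_{n,k}|\le\eta+\varphi_k(y)|z|^2,\quad|G_{n,k}-H(t,y,0)|\le\Gamma+\varphi_k(y)|z|^2,\quad G_{n,k}=H\ \text{ if }(t,y)\notin E_n.
\end{equation}
Let $Y^{n,k}$ be the maximal solution of $\mathcal R(G_{n,k},L,U)$.

\emph{Step 2. The reflection terms.} Drop the indices, and evaluate $G$ and $H$ at $(t,Y,Z)$. Apply \eqref{touch} to $D=Y-L$. On $\{Y=L\}$ we get $Z=Z^L$ and $dK^+\le(H-G)\,dt+dK^-$. Since $dK^+\perp dK^-$, it follows that $dK^+\le(H-G)^+dt$. In the same way, $dK^-\le(G-H)^+dt$. Thus $dY=-h\,dt+Z\,dW$, with $h$ between $G$ and $H$. By \eqref{Gnk}, the process $Y^{n,k}$ satisfies (a), (b), (c) of Proposition \ref{stab} with the set $E_n$.

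\emph{Step 3. Monotonicity.} Let $G\le G'$ be two of the generators $G_{n,k}$, and let $Y,Y'$ be the maximal solutions. Let $\hat Y$ solve $\mathcal R(G',Y,U)$, and apply \eqref{touch} to $\hat Y-Y$. On $\{\hat Y=Y\}$ we get $\hat Z=Z$ and $d\hat K^+\le d\hat K^-+dK^+$. Hence $d\hat K^+\le\one_{\{\hat Y=Y\}}dK^+$, and this measure is carried by $\{\hat Y=L\}$. So $\hat Y$ solves $\mathcal R(G',L,U)$, and $Y\le\hat Y\le Y'$. Consequently $Y^{n,k}$ is nonincreasing in $k$ and nondecreasing in $n$.

\emph{Step 4. Passage to the limit.} We apply Lemma \ref{mono} twice on each $[0,\tau_m]$. It shows that $Y^{n,k}\downarrow Y^{n,\infty}$ as $k\to\infty$, and that $Y^{n,\infty}\uparrow Y$ as $n\to\infty$. Both convergences are a.s.\ uniform on $[0,T]$. We can therefore choose $k_n$ so that $Y^{n,k_n}\to Y$ uniformly in probability. By Proposition \ref{stab}, $Y$ is a solution.

\emph{Step 5. Extremal solutions.} Choose solutions $Y^j$ between $L$ and $U$ whose supremum, at each rational time, is the essential supremum of all such solutions. By Tanaka's formula, the maximum of two solutions is a subsolution. So Steps 1--4 give, inductively, solutions $\tilde Y^j$ with $\tilde Y^1=Y^1$ and $\tilde Y^j\vee Y^{j+1}\le\tilde Y^{j+1}\le U$. By Lemma \ref{mono} and Proposition \ref{stab} with $E_n=\emptyset$, their limit is a solution. It is maximal by continuity. The minimal solution is obtained symmetrically.
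\end{proof}

\subsection{Necessity of the assumptions}

\begin{proposition}\label{nec}
(i) If $f:[0,\infty)\to[0,\infty)$ is Borel and not locally integrable, then $eq(\xi,f(|y|)|z|^2)$ has no solution for some bounded $\xi$.

(ii) Neither $eq(0,-\sgn(y))$ nor $eq\big(W^1_T,-\sgn(y-W^1_t)(|z|\wedge1)\big)$ has a solution with $Y$ of class (D).
\end{proposition}

The first generator in (ii) violates only (H3). The second violates only (H2): it has a single discontinuity in $y$, but at a random place.

\begin{proof}
(i) Choose $y_0$ such that $f(|\cdot|)$ is integrable on no neighbourhood of $y_0$. Suppose that there is a solution for $\xi=y_0+\tanh W^1_T$. The drift of $Y$ vanishes a.e.\ on $\{Y=y_0\}$, so $y\mapsto\mathsf L_T^y(Y)$ is continuous at $y_0$ \cite[Theorem VI.1.7]{RY}. Since $\int f(|y|)\mathsf L^y_T(Y)\,dy<\infty$, we get $\mathsf L_T^{y_0}(Y)=0$. By Tanaka's formula, $(Y-y_0)^+$ is a supermartingale. Hence $(Y_t-y_0)^+\ge\E_t(\xi-y_0)^+>0$ for $t<T$. This forces $\xi\ge y_0$, which is false.

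(ii) Let $D=Y$ in the first case and $D=Y-W^1$ in the second. By Tanaka's formula, $|D|$ is a submartingale with $|D_T|=0$. So $D=0$, and $Z=0$, respectively $Z=(1,0,\dots,0)$. But then the drift of $D$ has modulus $1$, a contradiction.
\end{proof}

\section{QBSDEs with $\LL^p$ terminal data}

Consider the following one-sided version of \eqref{g}.

\medskip\noindent\textbf{(H4)} For a progressive process $\alpha\ge0$ and constants $b,c\ge0$,
\[
\sgn(y)H(t,y,z)\le\alpha_t+b|y|+c|z|+f(|y|)|z|^2\qquad\text{for }y\ne0.
\]

Suppose that $H$ is admissible and satisfies (H4), and that $U\ge1$ is such that
\begin{equation}\label{barrier}
dU=-h\,dt+Z\,dW,\qquad h\ge\alpha+bU+c|Z|+f(U)|Z|^2,\qquad U_T\ge|\xi|.
\end{equation}
Then $U$ is a supersolution and $-U$ is a subsolution. So Theorem \ref{dom} gives a solution with $|Y|\le U$. When $f$ appears in a generator, we replace it by $0$ on the null set where it is infinite.

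\begin{theorem}\label{Lp}
Let $1<p<\infty$.

(i) Let $\kappa(f)<(p-1)/2$. If $H$ is admissible and satisfies (H4), and if $|\xi|+\int_0^T\alpha\,dt\in\LL^p$, then $eq(\xi,H)$ has a solution with $Y\in\Sp^p$. If also $\kappa(f)<1/2$, every such solution has $Z\in\Mp^p$.

(ii) If $\kappa(f)\ge(p-1)/2$, there is $0\le\xi\in\LL^p$ such that $eq(\xi,f(|y|)|z|^2)$ has no solution with $Y\in\Sp^p$.

(iii) If $1/2\le\kappa(f)<(p-1)/2$, there is $\xi\in\LL^p$ such that $eq(\xi,\sgn(y)f(|y|)|z|^2)$ has no solution in $\Sp^p\times\Mp^p$.
\end{theorem}

The generators in (ii) and (iii) are admissible and satisfy \eqref{g} for any $a,b,c\ge0$. This gives the characterization announced in the introduction. The existence theorems of \cite{BEO,Yang} fall in the case $\kappa(f)=0$ of (i).

\subsection{The BSDE $eq(\xi,H)$: sufficiency}

For $q>1$ define $w_q$ on $[0,\infty)$ by $w_q(0)=0$ and
\[
w_q'(y)=u'(y)\int_0^y\frac{(1+x)^{q-2}}{u'(x)}\,dx.
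\]
Then $w_q''-2fw_q'=(1+y)^{q-2}$ a.e.\ and $w_q'(0)=0$, so $w_q(|\cdot|)\in\mathcal W^2_{1,loc}$. The function $w_2$ is close to the one used in \cite{BEO}.

\begin{lemma}\label{w}
If $q>1+2\kappa(f)$, then $w_q'(y)\le C(1+y)^{q-1}$ for $y\ge0$, and $C^{-1}y^q\le w_q(y)\le Cy^q$ for $y\ge1$.
\end{lemma}

\begin{proof}
Choose $r$ with $1+2\kappa(f)<r<q$. Then $u'(y)/u'(x)\le C((1+y)/(1+x))^{r-1}$ for $0\le x\le y$. Integrating in $x$ gives the upper bounds. The lower bound follows from $u'(y)\ge u'(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}(i)]
Choose $1+2\kappa(f)<q<s<p$ and let $w=w_q$. We have $cw'|z|\le\frac12(1+y)^{q-2}|z|^2+C(1+y)^q$. Hence there is $C_0$ such that, for a.e.\ $y\ge1$ and all $z$,
\begin{equation}\label{wineq}
w'(y)\big(\alpha_t+by+c|z|+f(y)|z|^2\big)\le C_0\big(\alpha_tw(y)^{1-1/q}+w(y)\big)+\tfrac12w''(y)|z|^2.
\end{equation}
Put $\Theta=1+|\xi|+\int_0^T\alpha\,dt$ and $N_t=(\E_t\Theta^s)^{1/s}$. By Doob's inequality, $N\in\Sp^p$. For $K>0$ let
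\[
Q_t=\E_t\Big[e^{C_0(T-t)}w(\Theta)+K\int_t^Te^{C_0(v-t)}\alpha_vN_v^{q-1}\,dv\Big]\ge w(1).
\]
The conditional weak type inequality for the martingale $N^s$ gives $\E_t\sup_{v\ge t}N_v^q\le\frac s{s-q}N_t^q$. By H\"older's inequality, $Q\le C_1(1+K)N^q$, with $C_1$ independent of $K$. Fix $K$ so large that $C_0(C_1(1+K))^{1-1/q}\le K$. Then $dQ=-r\,dt+Z^QdW$, with
\[
r=C_0Q+K\alpha N^{q-1}\ge C_0\big(Q+\alpha Q^{1-1/q}\big).
\]
The process $U=w^{-1}(Q)\ge1$ satisfies $U_T=\Theta$ and
\[
dU=-\frac{r+\frac12w''(U)|Z|^2}{w'(U)}\,dt+Z\,dW,\qquad Z=\frac{Z^Q}{w'(U)}.
\]
By \eqref{wineq}, it satisfies \eqref{barrier}. We obtain a solution with $|Y|\le U\le CN$, so $Y\in\Sp^p$.

Now let $\kappa(f)<1/2$, and let $(Y,Z)$ be a solution with $Y\in\Sp^p$. Put $S=1+\sup_t|Y_t|+\int_0^T\alpha\,dt$. Let $\tau$ be the first time at which $\int_0^t|Z|^2ds$ reaches $n$, or $T$ if there is none, and put $A=\int_0^\tau|Z|^2dt$. It\^o's formula for $w_2(|Y|)$ and (H4) give
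\[
\tfrac12A\le w_2(|Y_\tau|)+\int_0^\tau w_2'(|Y|)(\alpha+b|Y|+c|Z|)\,dt-\int_0^\tau\sgn(Y)w_2'(|Y|)Z\,dW.
\]
By Lemma \ref{w}, the first two terms on the right are together at most $CS^2+A/4$. The Burkholder--Davis--Gundy inequality then yields
\[
\E A^{p/2}\le C\E S^p+C\E[S^{p/2}A^{p/4}]\le C\E S^p+\tfrac12\E A^{p/2}.
\]
Letting $n\to\infty$, we get $Z\in\Mp^p$.
\end{proof}

\subsection{The equations $eq(\xi,f(|y|)|z|^2)$ and $eq(\xi,\sgn(y)f(|y|)|z|^2)$: necessity}

We use a self-improvement argument familiar from Hardy's inequality. Let $J\ge0$ be of class $\mathcal C^1$, with $J(y)\le\varepsilon^{-1}yJ'(y)$ for $y\ge1$. Then $y^{-\varepsilon}J(y)$ is nondecreasing, so
\begin{equation}\label{self}
yJ'(y)\ge\varepsilon(y/x)^\varepsilon J(x),\qquad1\le x\le y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Lp}(ii)]
Suppose that every $0\le\xi\in\LL^p$ has a solution with $Y\in\Sp^p$. Such a $Y$ is a supermartingale, so $Y\ge0$. Then $u(Y)$ is a nonnegative local martingale, and
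\begin{equation}\label{lower}
u(Y_t)\ge\E_tu(\xi).
\end{equation}
In particular $\E u(\xi)<\infty$. It follows that $u(R)\le C_1R^p$ for $R\ge1$. Otherwise we could take $R_j\ge1$ with $u(R_j)\ge2^jR_j^p$, and $\xi=R_j$ on disjoint events of probability $2^{-j}R_j^{-p}$.

Let $J(R)=\int_1^Ry^{p-1}u(y)^{-1}dy$. We claim that $J(R)\le CR^p/u(R)=CRJ'(R)$ for $R\ge1$. If not, choose $R_j>1$ with $J(R_j)\ge2^jR_j^p/u(R_j)$. Take disjoint events $B_j\in\F_{T/2}$, and events $A_j$ independent of $\F_{T/2}$, with
\[
\PP(B_j)=\frac{2^{-j}u(R_j)}{C_1R_j^p},\qquad\PP(A_j)=\frac{u(1)}{u(R_j)}.
\]
Then $\xi=\sum_{j\ge1}R_j\one_{A_j\cap B_j}$ is in $\LL^p$. On $B_j$, the continuous martingale $\E_tu(\xi)$ equals $u(1)$ at time $T/2$, and it ends in $\{0,u(R_j)\}$. By optional stopping, it reaches $u(y)$ with conditional probability $u(1)/u(y)$, for $1\le y\le R_j$. So \eqref{lower} gives
\[
\E\sup_tY_t^p\ge p\,u(1)\sum_j\PP(B_j)J(R_j)=\infty.
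\]
This contradiction proves the claim.

For $x\ge2$ we have $J(x)\ge2^{-p}x^p/u(x)$. Hence \eqref{self} gives some $\varepsilon\in(0,p-1)$ with $u(y)/u(x)\le C(y/x)^{p-\varepsilon}$ for $2\le x\le y$. By convexity, $u'(y)\le u(2y)/y$ and $u'(x)\ge u(x)/x$. Thus $u'(y)/u'(x)\le C(y/x)^{p-1-\varepsilon}$, and $\kappa(f)<(p-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}(iii)]
Here $p>2$ and $u(y)\le C(1+y)^p$. Suppose that every $\xi\in\LL^p$ has a solution in $\Sp^p\times\Mp^p$. For such a solution, $\sgn(Y)u(|Y|)$ is a true martingale, and the drift of $w_2(|Y|)$ is $\frac12|Z|^2$.

We claim that $w_2(R)\le CR^2$ for $R\ge1$. If not, choose $R_j\ge1$ with $w_2(R_j)\ge2^jR_j^2$, and disjoint events $B_j\in\F_{T/2}$ with $\PP(B_j)=2^{-j}R_j^{-p}$. Let
\[
\xi=\sgn(W^1_T-W^1_{T/2})\sum_{j\ge1}R_j\one_{B_j}\in\LL^p.
\]
On $B_j$ we have $Y_{T/2}=0$, and $|Y|\le R_j$ on $[T/2,T]$. Hence $\E_{T/2}\int_{T/2}^T|Z|^2dt=2w_2(R_j)$ on $B_j$. By Jensen's inequality,
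\[
\E\Big(\int_0^T|Z|^2dt\Big)^{p/2}\ge\sum_j2^{-j}2^{jp/2}=\infty.
\]
This contradiction proves the claim.

As $w_2$ is convex, $w_2'(R)\le w_2(2R)/R\le CR$. With $J(R)=\int_0^Rdx/u'(x)$, this reads $J(R)\le CRJ'(R)$. Since $J(x)\ge x/u'(x)$, inequality \eqref{self} gives $u'(y)/u'(x)\le C(y/x)^{1-\varepsilon}$ for $1\le x\le y$, with some $\varepsilon\in(0,1)$. So $\kappa(f)<1/2$, contrary to the hypothesis.
\end{proof}

\section{QBSDEs with an arbitrary locally integrable $f$}

In this section $\alpha\equiv a$ is constant, $\beta=a+b$, and $g$ is the generator in \eqref{g}.

\begin{definition}
A probability measure $\mu$ on $[0,\infty)$ is $(a,b,c)$-solvable if the following holds. For every admissible $H$ satisfying (H4), and every $\xi$ such that $|\xi|$ has law $\mu$, the equation $eq(\xi,H)$ has a solution with $u(|Y|)$ of class (D).
\end{definition}

If $\xi\ge0$ and $H=g$, such a solution is a supermartingale, hence nonnegative. So $\mu$ is not solvable if $eq(\xi,g)$ has no nonnegative solution for some $\xi$ of law $\mu$. All the negative results below are proved in this stronger form.

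\begin{theorem}\label{law}
(i) The law $\mu$ is $(a,b,c)$-solvable if, for some $\theta\in(0,1)$,
\begin{equation}\label{suff}
\int_{[1,\infty)}\Psi_c\Big(u(y)\exp\Big[\frac{\beta T}{1-\theta}\,\Lambda\big(\theta^{-2}e^{\beta T/\theta}y\big)\Big]\Big)\,\mu(dy)<\infty.
\end{equation}

(ii) If $\mu$ is $(a,b,c)$-solvable, then
\begin{equation}\label{necc}
\int\Psi_c(u(y))\,\mu(dy)<\infty\qquad\text{and}\qquad\int u(y)\exp\Big[\frac{bT}{12}\,\Lambda\big(\tfrac12e^{bT/4}y\big)\Big]\mu(dy)<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{lawcor}
(i) The law of $|\xi|$ is $(a,b,c)$-solvable for all $a,b,c\ge0$ if and only if \eqref{allK} holds.

(ii) If $\kappa(f)<\infty$, or if $a=b=0$, it is $(a,b,c)$-solvable if and only if $\E\Psi_c(u(|\xi|))<\infty$.

(iii) If $f$ is integrable, it is $(a,b,c)$-solvable if and only if $\E\Psi_c(|\xi|)<\infty$.
\end{corollary}

\begin{proof}
Since $\sqrt\Lambda\le\Lambda$, condition \eqref{allK} implies \eqref{suff}. Conversely, \eqref{necc} for all $b,c$ implies \eqref{allK}, by the Cauchy--Schwarz inequality for the measure $u\,d\mu$. If $\kappa(f)<\infty$, then $yu'(y)\le Cyu'(y/2)\le2Cu(y)$, so $\Lambda$ is bounded. If $f$ is integrable, then $y\le u(y)\le Cy$. Assertions (ii) and (iii) follow, because $\Psi_c(kx)\le C(k)\Psi_c(x)$.
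\end{proof}

For the proofs, define $G$ on $[0,\infty)$ by $G(u(y))=yu'(y)$. It is continuous and nondecreasing, and $G(x)=x\lambda(u^{-1}(x))$.

\subsection{The BSDE $eq(\xi,H)$: sufficiency}

We use the theorem of Fan and Hu \cite{FH} in the following form: if $\chi\ge0$ and $\E\Psi_c(\chi)<\infty$, then $eq(\chi,c|z|)$ has a solution of class (D). The test function method goes back to \cite{BH}; see also \cite{FHT}. The difficulty here is that $G$ is not convex, so its flow does not preserve convexity.

\begin{proof}[Proof of Theorem \ref{law}(i)]
Let $\tilde\Lambda(y)$ be the mean of $\Lambda$ over $[y,y/\theta]$. This function is nondecreasing and $\mathcal C^1$ on $(0,\infty)$, and $\Lambda(y)\le\tilde\Lambda(y)\le\Lambda(y/\theta)$. Moreover $y\tilde\Lambda'(y)$ is bounded near $0$. Put
\[
\gamma(t,x)=\frac{\beta t}{1-\theta}\,\tilde\Lambda\big(e^{\beta t/\theta}u^{-1}(x/\theta)\big),\qquad V(t,x)=\int_0^xe^{\gamma(t,r)}dr.
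\]
Then $V$ is $\mathcal C^{1,2}$ on $[0,T]\times(0,\infty)$ and convex in $x$, with $V_x\ge1$. Differentiation gives
\[
\gamma_t(t,r)=\frac\beta{1-\theta}\,\tilde\Lambda\big(e^{\beta t/\theta}u^{-1}(r/\theta)\big)+\beta G(r/\theta)\gamma_x(t,r)\ge0.
\]
For $\theta x\le r\le x$, this is at least $\beta G(x)\big[\frac1{(1-\theta)x}+\gamma_x(t,r)\big]$. Integrating $\gamma_te^\gamma$ over $[\theta x,x]$, we obtain
\begin{equation}\label{V}
V_t(t,x)\ge\beta G(x)\Big[e^{\gamma(t,\theta x)}+\big(e^{\gamma(t,x)}-e^{\gamma(t,\theta x)}\big)\Big]=\beta G(x)V_x(t,x).
\end{equation}

Let $\zeta=|\xi|\vee1$ and $\chi=V(T,u(\zeta))$. We have $V(T,x)\le xe^{\gamma(T,x)}$ and, by convexity, $u^{-1}(u(\zeta)/\theta)\le\zeta/\theta$. So \eqref{suff} gives $\E\Psi_c(\chi)<\infty$. Let $Q$ be a solution of $eq(\chi,c|z|)$ of class (D). It is a positive supermartingale.

Define $X$ by $V(t,X_t)=Q_t$, so that $0<X\le Q$. By It\^o's formula, \eqref{V} and the convexity of $V$,
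\[
dX=-k\,dt+Z^XdW,\qquad k=c|Z^X|+\frac{V_t+\frac12V_{xx}|Z^X|^2}{V_x}\ge c|Z^X|+\beta G(X).
\]
So $X$ is a supermartingale with $X_T=u(\zeta)$, and therefore $X\ge u(1)$. The process $U=u^{-1}(X)\ge1$ satisfies $U_T=\zeta$ and $dU=-h\,dt+Z\,dW$, where $Z=Z^X/u'(U)$ and
\[
h=\frac k{u'(U)}+f(U)|Z|^2\ge\beta U+c|Z|+f(U)|Z|^2.
\]
As $\beta U\ge a+bU$, condition \eqref{barrier} holds. We get a solution with $u(|Y|)\le X\le Q$.
\end{proof}

\subsection{The equation $eq(\xi,a+b|y|+c|z|+f(|y|)|z|^2)$: necessity}

Let $Y$ be a nonnegative solution of $eq(\xi,g)$ and let $X=u(Y)$. By It\^o's formula, the processes
\begin{equation}\label{super}
X_t,\qquad X_t+b\int_0^tG(X_s)\,ds,\qquad e^{bt}Y_t,\qquad X_te^{cW^1_t-c^2t/2}
\end{equation}
are nonnegative local supermartingales, hence supermartingales. The next lemma shows that the drift can hold $X$ at a level $x$ on an event much larger than the one prescribed at the end.

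\begin{lemma}\label{hold}
Let $b>0$, $0\le\ell<x$ and $0\le s<t\le T$, and put
\[
n=\Big\lfloor\frac{b(t-s)G(x)}{2(x-\ell)}\Big\rfloor.
\]
There is an event $A$ of probability $2^{-n}$, determined by the increments of $W$ on $[s,t]$, with the following property. For every $X$ as above and every $B\in\F_s$, if $X_t\ge\ell$ on $B$ and $X_t\ge x$ on $A\cap B$, then $X_s\ge x$ on $B$.
\end{lemma}

\begin{proof}
Put $\delta=(x-\ell)/(bG(x))$ and $t_i=s+2i\delta$. Let $A_i$ be the event that $W^1_{t_j+\delta}>W^1_{t_j}$ for all $0\le j<i$, and let $A=A_n$. As $X$ is a supermartingale, $X\ge\ell$ on $[s,t]\times B$, and $X_{t_n}\ge x$ on $A_n\cap B$.

Suppose that $X_{t_{i+1}}\ge x$ on $A_{i+1}\cap B$. This event is in $\F_{t_i+\delta}$, so on it $X\ge x$ throughout $[t_i+\delta,t_{i+1}]$. The second process in \eqref{super} then shows that $X_{t_i+\delta}\ge x+\delta bG(x)=2x-\ell$ on this event. On $A_i$, the event $A_{i+1}$ has conditional probability $1/2$ given $\F_{t_i}$. Hence $X_{t_i}\ge\frac12(2x-\ell)+\frac12\ell=x$ on $A_i\cap B$. We conclude by backward induction.
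\end{proof}

Since $\F_T$ has no atoms, we may also use the following fact.

\smallskip\noindent
$(*)$ \ If the events $D_j$ are disjoint, the Borel sets $I_j$ are disjoint, and $\PP(D_j)\le\mu(I_j)$, then there is $\xi$ of law $\mu$ with $\xi\in I_j$ on $D_j$ for every $j$.

\begin{proof}[Proof of Theorem \ref{law}(ii)]
\emph{The first condition.} Take $\xi$ of law $\mu$ to be a nondecreasing function of $W^1_T$, and write $u(\xi)=v(W^1_T)$. By \eqref{super}, both $v(W_T^1)$ and $v(W^1_T)e^{cW^1_T}$ are integrable. For $x\ge0$,
\[
v(x)\le\frac{\E v(W^1_T)}{\PP(W^1_T\ge x)}\le Ce^{(x+1)^2/(2T)}.
\]
So $\sqrt{2T\log(1+v(x))}\le x+C$. Hence $\Psi_c(u(\xi))\le C+Cv(W^1_T)e^{cW^1_T}$, which is integrable.

\emph{The second condition.} It follows from the first if $b=0$ or if $\Lambda$ is bounded. Assume that neither holds and that the second integral diverges. Put
\[
\rho=e^{bT/4},\qquad y_j=u^{-1}(2^j),\qquad I_j=[y_j,y_{j+1}),\qquad n_j=\lfloor bT\Lambda(\rho y_j)/8\rfloor.
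\]
Since $y_{j+1}\le2y_j$ and $(\log2)/8>1/12$, we have $\sum_j\mu(I_j)2^{j+n_j}=\infty$.

Choose $r_j\le\rho y_j$ with $\lambda(r_j)=\Lambda(\rho y_j)$. Then $r_j\to\infty$, and we keep only the indices with $r_j>0$. Put
\[
x_j=u(r_j),\qquad x_j^*=u(\rho y_j)\ge x_j\vee2^j,\qquad m_j=\mu(I_j)2^{n_j}x_j^*/x_j.
\]
Then $\sum m_jx_j=\infty$ and $x_j\to\infty$. So there are numbers $0\le\pi_j\le m_j$ with $\sum\pi_j\le1$ and $\sum\pi_jx_j=\infty$. Indeed, take disjoint finite blocks of indices such that, on the $i$-th block, $x_j\ge2^i$ and $\sum m_jx_j\ge1$. Scale the $m_j$ down on each block so that this sum equals $1$, and put $\pi_j=0$ off the blocks.

Take disjoint events $B_j\in\F_{T/4}$ with $\PP(B_j)=\pi_j$. Let $A_j$ be the event of Lemma \ref{hold} for $[T/4,T/2]$, $x=x_j$ and $\ell=0$; its probability is $2^{-n_j}$. Let $A_j'$ be an event of probability $x_j/x_j^*$, determined by the increments of $W$ on $[T/2,3T/4]$. Then $D_j=B_j\cap A_j\cap A_j'$ has probability at most $\mu(I_j)$. Take $\xi$ from $(*)$, and suppose that $eq(\xi,g)$ has a nonnegative solution.

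By \eqref{super}, $Y_{3T/4}\ge\rho y_j$ on $D_j$, that is, $X_{3T/4}\ge x_j^*$ on $D_j$. Hence $X_{T/2}\ge x_j$ on $B_j\cap A_j$. By Lemma \ref{hold}, $X_{T/4}\ge x_j$ on $B_j$. Thus $X_0\ge\sum\pi_jx_j=\infty$, a contradiction.
\end{proof}

\subsection{No exact moment condition for fixed constants}

For increasing $f$, the sufficient condition of \cite{Bah} has better constants than \eqref{suff}. One may hope that, for every $f$ and fixed $a,b,c$, solvability is equivalent to $\int\Phi\,d\mu<\infty$ for a suitable $\Phi\ge0$. The solvable laws would then form a convex set. We show that they need not.

\begin{proposition}\label{nomoment}
Let $b=1/(100T)$. There are a locally bounded $f$ and two $(0,b,0)$-solvable laws $\mu_1,\mu_2$ such that $\frac12(\mu_1+\mu_2)$ is not $(0,b,0)$-solvable.
\end{proposition}

\begin{proof}
Let $y_1=10$, $y_{j+1}=e^{2y_j}$, and $f=\frac12\sum_j(\log y_j)\one_{[y_j-1,y_j]}$. Put $s_j=\prod_{i<j}y_i$, so that $s_j=y_j^{o(1)}$. Then $u'=s_j$ on $[y_{j-1},y_j-1]$ and $u'(y_j)=s_jy_j$. For $y_{j-1}\le y\le y_j$,
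\[
s_j(y-y_{j-1})\le u(y)\le s_j(y+y_j/\log y_j).
\]
So $u(y)\sim s_jy$ uniformly on $[y_j/2,y_j]$. Since $\lambda$ is nonincreasing on the intervals where $f=0$, we get
\[
x_j:=u(y_j)=y_j^{1+o(1)},\qquad\Lambda(y_{j+1}-1)=\Lambda(y_j)\sim\lambda(y_j)\sim y_j.
\]
Fix a large $j_0$. For $j\ge j_0$, let $\mu_1$ give mass $y_j^{-3}$ to the point $\frac{29}{30}y_j$, and let $\mu_2$ give mass $e^{-3bTy_j}$ to $y_j$. The remaining mass of each law is placed at $0$.

For $\mu_2$, take $\theta=1/2$ in \eqref{suff}. The $j$-th term is $x_j\exp((-1+o(1))bTy_j)$, which is summable. For $\mu_1$, take $\theta=0.99$. Then $bT/(1-\theta)=1$ and $\frac{29}{30}\theta^{-2}e^{bT/\theta}<0.997$. So the $j$-th term is at most $y_j^{-3}x_je^{\Lambda(y_{j-1})}=y_j^{-3/2+o(1)}$, which is summable. Both laws are therefore solvable.

Let $\ell_j=u(\frac{29}{30}y_j)$, so that $x_j-\ell_j\sim x_j/30$. Let $A_j$ be the event of Lemma \ref{hold} for $[T/3,2T/3]$, $x=x_j$ and $\ell=0$. Let $A_j'$ be the event for $[2T/3,T]$, $x=x_j$ and $\ell=\ell_j$. The corresponding integers $n$ are asymptotic to $bTy_j/6$ and $5bTy_j$. As $5\log2>3$, we can choose $j_0$ so that $\sum_{j\ge j_0}1/x_j\le1$ and
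\[
\PP(A_j)\le\tfrac12y_j^{-3},\qquad\PP(A_j')\le\tfrac12e^{-3bTy_j}\qquad(j\ge j_0).
\]
Take disjoint $B_j\in\F_{T/3}$ with $\PP(B_j)=1/x_j$. By $(*)$, there is $\xi$ of law $\frac12(\mu_1+\mu_2)$ which equals $y_j$ on $B_j\cap A_j\cap A_j'$ and $\frac{29}{30}y_j$ on $(B_j\cap A_j)\setminus A_j'$.

Suppose that $eq(\xi,g)$ has a nonnegative solution. Lemma \ref{hold} gives first $X_{2T/3}\ge x_j$ on $B_j\cap A_j$, and then $X_{T/3}\ge x_j$ on $B_j$. Hence $X_0\ge\sum_j\PP(B_j)x_j=\infty$, a contradiction.
\end{proof}

\begin{remark}\rm
In this example $u(y)\le y^{2+o(1)}$, so $\int u(Ky)\,\mu_2(dy)<\infty$ for every $K$. Yet $\mu_2$ violates \eqref{necc} when $b$ is replaced by a large enough constant. So moments of $u(K|\xi|)$, which suffice for increasing $f$ \cite{Bah}, do not suffice in general. The term $\Lambda$ in \eqref{allK} cannot be omitted.
\end{remark}

\begin{thebibliography}{99}

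\bibitem{Bah} K. Bahlali, Solving unbounded quadratic BSDEs by a domination method, arXiv:1903.11325.

\bibitem{BEO} K. Bahlali, M. Eddahbi and Y. Ouknine, Quadratic BSDE with $\LL^2$-terminal data: Krylov's estimate, It\^o--Krylov's formula and existence results, \emph{Ann. Probab.} 45 (2017), 2377--2397; arXiv:1402.6596.

\bibitem{BT} K. Bahlali and L. Tangpi, BSDEs driven by $|z|^2/y$ and applications to PDEs and decision theory, arXiv:1810.05664.

\bibitem{BP} M. T. Barlow and P. Protter, On convergence of semimartingales, \emph{S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in Math. 1426, Springer, 1990, 188--193.

\bibitem{BE} P. Barrieu and N. El Karoui, Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs, \emph{Ann. Probab.} 41 (2013), 1831--1863.

\bibitem{BH} P. Briand and Y. Hu, BSDE with quadratic growth and unbounded terminal value, \emph{Probab. Theory Related Fields} 136 (2006), 604--618.

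\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{EH} E. H. Essaky and M. Hassani, Generalized BSDE with 2-reflecting barriers and stochastic quadratic growth, \emph{J. Differential Equations} 254 (2013), 1500--1528; arXiv:0805.2979.

\bibitem{FH} S. Fan and Y. Hu, Existence and uniqueness of solution to scalar BSDEs with $L\exp(\mu\sqrt{2\log(1+L)})$-integrable terminal values: the critical case, \emph{Electron. Commun. Probab.} 24 (2019); arXiv:1904.02761.

\bibitem{FHT} S. Fan, Y. Hu and S. Tang, 1D nonlinear backward stochastic differential equations: a unified theory and applications, arXiv:2309.06233.

\bibitem{GP} I. Gy\"ongy and E. Pardoux, On quasi-linear stochastic partial differential equations, \emph{Probab. Theory Related Fields} 94 (1993), 413--425.

\bibitem{HK} N. Halidias and P. E. Kloeden, Comparison and existence theorems for backwards stochastic DE's with discontinuous generators, \emph{Electron. J. Differential Equations} 2011, no. 110.

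\bibitem{HT} Y. Hu and S. Tang, Existence of solution to scalar BSDEs with $L\exp\sqrt{\frac2\lambda\log(1+L)}$-integrable terminal values, \emph{Electron. Commun. Probab.} 23 (2018), no. 27.

\bibitem{Kob} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000), 558--602.

\bibitem{Kr} N. V. Krylov, On estimates of the maximum of a solution of a parabolic equation and estimates of the distribution of a semimartingale, \emph{Mat. Sb.} 130 (1986), 207--221.

\bibitem{Kr2} N. V. Krylov, On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$, arXiv:2005.08831.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{WJ} W. Wang and G. Jia, Quadratic BSDEs with singular generators and unbounded terminal conditions: theory and applications, arXiv:2503.11443.

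\bibitem{Yang} H. Yang, $\LL^p$ solutions of quadratic BSDEs, arXiv:1506.08146.

\bibitem{ZZF} S. Zheng, L. Zhang and L. Feng, On the backward stochastic differential equation with generator $f(y)|z|^2$, arXiv:1810.07086.

\end{thebibliography}

\end{document}
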